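\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath}

\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Nf}{\mathsf{N}}
\newcommand{\dGL}{\ensuremath{\mathsf{dGL}}}
\newcommand{\dLmu}{\ensuremath{\mathsf{dL}\mu}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\PCA}{\ensuremath{\Pi^1_2\text{-}\mathsf{CA}_0}}
\newcommand{\TCA}{\ensuremath{\Pi^2_1\text{-}\mathsf{CA}_0+\mathsf{WO}}}
\newcommand{\SCA}{\ensuremath{\Sigma\text{-}\mathsf{CA}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Stk}{\ensuremath{\mathsf{Stk}}}
\newcommand{\Dat}{\mathsf{Dat}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\RCF}{\ensuremath{\mathsf{RCF}}}
\newcommand{\Cont}{\ensuremath{\mathsf{Cont}}}
\newcommand{\DC}{\ensuremath{\mathsf{DC}}}
\newcommand{\pr}[1]{\langle #1\rangle}
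\newcommand{\pcase}[1]{\par\smallskip\noindent-- \emph{Case} #1:}

\title{The Deductive Power of First-Order Game Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
First-order game logic and the first-order modal $\mu$-calculus are known to prove the same formulas. This paper asks which formulas these are. With one auxiliary stack, the calculi are shown to derive a sentence exactly if the subsystem $\PCA$ of second-order arithmetic proves its validity. Without the stack they fail to derive a simple case of Ramsey's theorem, even from all true facts about the integers.

Hybrid games need no stack. Differential game logic with the axioms of continuity and dependent choice derives exactly those of its formulas that are provable in third-order arithmetic with $\Pi^2_1$ comprehension and a well-ordering of the reals. Both characterizations rest on a conservation theorem for arbitrary theories with pairing, whose special case for arithmetic is M\"ollerfeld's theorem.
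\end{abstract}

\maketitle

\section{Introduction}

The first-order modal $\mu$-calculus \cite{Park,Kozen,AP22} extends first-order logic by least and greatest fixpoints, which may be nested and may depend on one another. Its proof calculus has only two principles about them. A fixpoint may be unfolded, and a least fixpoint is contained in every pre-fixpoint that can be written down. The latter is Park's induction principle.

Game logic \cite{Parikh} speaks about games instead. Its formula $\pr{\gamma}\varphi$ says that Angel can force $\varphi$ against Demon in the game $\gamma$. Over the real numbers, with differential equations among the moves, it becomes differential game logic $\dGL$ \cite{Platzer15}, a logic for verifying hybrid games.

Abou El Wafa and Platzer \cite{AP22} proved that in the first-order case the two logics express the same properties and their calculi derive the same formulas. They also proved $\dGL$ complete relative to its discrete fragment. That fragment still has fixpoint alternations of every depth, and they observe that no bound on the alternations can be imposed. So relative completeness leaves open how much the calculi can prove on their own. Suppose an ordinary mathematical argument shows that Angel wins. It may fix strategies, quantify over sets of states, use transfinite induction, or appeal to combinatorial theorems. None of this is available in the calculi. Is there a derivation nonetheless?

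For the natural numbers the answer is a theorem of M\"ollerfeld \cite{Moellerfeld}: Peano arithmetic with nested fixpoints has the same arithmetical theorems as $\PCA$. This does not cover uninterpreted structures, whose elements cannot be enumerated, nor the reals.

This paper gives exact answers for both. Let $\Val(\varphi)$ be the statement of second-order arithmetic that $\varphi$ holds in all countable structures. Let $\Stk$ be the axioms for an auxiliary stack of data values, and $\varphi^\Dat$ the restriction of $\varphi$ to the data. Then, for every sentence $\varphi$ in any signature (Corollary~\ref{cor:stack}),
\[
  \Stk\vdash\varphi^\Dat \qquad\text{iff}\qquad \PCA\vdash\Val(\varphi).
\]
The theory $\PCA$ is far stronger than the five systems in which most of countable mathematics has been developed \cite{Simpson}. Any validity proof carried out in it can therefore be replaced by one that uses only unfolding and induction. For hybrid games, let $\dGL^+$ be the calculus of \cite{AP22} with two standard axiom schemes for the reals, continuity and dependent choice. Then, for every $\dGL$ formula $\varphi$ (Theorem~\ref{thm:hybrid}),
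\[
  \dGL^+\vdash\varphi \qquad\text{iff}\qquad \TCA\vdash\varphi.
\]
The theory on the right reasons about the actual solutions of differential equations and about sets of reals, and it has a well-ordering of the reals with which to choose moves.

The common source of these results is a way of eliminating quantifiers over sets. Comprehension for a formula $\exists Z\,\theta$ needs a supply of sets $Z$ that contains all the witnesses that will ever be asked for. Such a supply is built by an induction that looks ahead to the supplies built after it and copies the witnesses it finds there. This induction is not monotone, but the calculus can be shown to handle it anyway. Forcing then removes the assumption that the domain is enumerated or well-ordered.

There are three contributions. The first is a conservation theorem that identifies Park induction with a comprehension principle over every theory with pairing (Section~\ref{sec:conservation}). Its proof is short, does not use M\"ollerfeld's theorem, and contains it as a special case. The second is the characterization for uninterpreted structures, with a proof that the stack can neither be omitted nor replaced by integer variables (Section~\ref{sec:completeness}). The third is the characterization for hybrid games (Section~\ref{sec:hybrid}).

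\section{Preliminaries}

This section fixes notation and recalls one fact from second-order arithmetic.

Sets $X$ with $\Gamma(X)\subseteq X$ are the \emph{pre-fixpoints} of an operator $\Gamma$, and those with $X\subseteq\Gamma(X)$ its \emph{post-fixpoints}. Single letters stand for tuples where the length does not matter. A relation $K$ has \emph{rows} $K^x=\{y : K(x,y)\}$ and \emph{columns} $K_y=\{x : K(x,y)\}$. Functions are identified with their graphs.

The theories $\ACA$ and $\PCA$ have induction for sets, and comprehension for arithmetical and for $\Pi^1_2$ formulas, respectively. Comprehension for $\Pi^1_2$ and for $\Sigma^1_2$ formulas are equivalent. By the \emph{normal form theorem} \cite[Lemma V.1.4]{Simpson}, every $\Pi^1_1$ formula is equivalent in $\ACA$ to the well-foundedness of a relation defined arithmetically from the same parameters.

\section{Syntax, Semantics and Proof Calculus}

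\subsection{First-Order \texorpdfstring{$\mu$}{mu}-Calculus and Game Logic}

Signatures are countable. It is convenient to display the arguments of fixpoint variables, as in least fixpoint logic.

\begin{definition}
\emph{Formulas} are given by the grammar
\[
 \varphi ::= \alpha \mid X(\bar t) \mid \lnot\varphi \mid \varphi\land\varphi \mid \forall x\,\varphi \mid (\mu X\bar x.\psi)(\bar t),
\]
where $\alpha$ is atomic, $X$ is a relation variable, and $X$ is positive in the formula $\psi$, that is, it occurs only under even numbers of negations. Greatest fixpoints $\nu X\bar x.\psi$ are defined by duality. A formula without fixpoints is \emph{first-order}, and one without free variables of either kind is a \emph{sentence}.
\end{definition}

The proof calculus has the axioms and rules of first-order logic with equality, for all formulas, and the schemes
\begin{gather}
 \psi[X\mapsto\mu X\bar x.\psi]\to(\mu X\bar x.\psi)(\bar x), \tag{$\mu$}\\
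 \forall\bar x\,(\psi[X\mapsto\rho]\to\rho)\to\forall\bar x\,((\mu X\bar x.\psi)(\bar x)\to\rho). \tag{ind}
\end{gather}
A \emph{theory} $T$ is a set of formulas whose free relation variables are schematic. Its \emph{instances} are obtained by substituting formulas for these variables and closing universally. Write $T\vdash\varphi$ if $\tau\to\varphi$ is derivable for a finite conjunction $\tau$ of instances.

This is the first-order modal $\mu$-calculus of \cite{AP22}, with assignments as modalities, in relational notation. There $X$ stands for $X(\bar x)$, where $\bar x$ lists the object variables in use, $\exists x$ is written $\pr{x:=*}$, and induction is a rule (Appendix~\ref{app:rule}). Given two constants with distinct values, there are translations ${}^\sharp$ from first-order game logic to the $\mu$-calculus and ${}^\flat$ in the other direction that preserve and reflect derivability, and both round trips are provable equivalences \cite[Section 5.3]{AP22}; see also \cite{AP25}. The theorems below are proved for the $\mu$-calculus and carry over to game logic along these translations.

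\subsection{Henkin Models}

\begin{definition}
A \emph{general structure} $(A,\Dc)$ is a first-order structure $A$ with a family $\Dc$ of relations on $A$ that is closed under first-order definitions with parameters from $A$ and $\Dc$. Relation variables range over $\Dc$, and $(\mu X\bar x.\psi)(\bar t)$ is read as
\[
  \forall X\,\big(\forall\bar x\,(\psi\to X(\bar x))\to X(\bar t)\big).
\]
It is a \emph{Henkin model} if every formula with parameters defines a relation in $\Dc$. It satisfies a theory $T$ if every member of $T$ holds for all values of its free variables.
\end{definition}

The standard semantics is the case where $\Dc$ contains all relations. In every general structure, a formula is monotone in each variable that is positive in it. So in a Henkin model $\mu X\bar x.\psi$ is the least pre-fixpoint in $\Dc$ and is a fixpoint, and $\nu X\bar x.\psi$ is the greatest post-fixpoint in $\Dc$. The Henkin models of $T$ are axiomatizable in many-sorted first-order logic, so compactness applies to them.

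\begin{lemma}[Henkin completeness]\label{lem:henkin}
For a sentence $\varphi$, the following are equivalent: $T\vdash\varphi$; $\varphi$ holds in all Henkin models of $T$; $\varphi$ holds in all Henkin models of $T$ with $A$ and $\Dc$ countable.
\end{lemma}

The standard proof is recalled in Appendix~\ref{app:henkin}. Inside a general structure, a relation is \emph{well-founded} if every nonempty member of $\Dc$ has a minimal element with respect to it. Write $\WF(\theta)$ for the statement that the relation defined by $\theta(\bar u,\bar x)$ is well-founded. In a Henkin model this is equivalent to the formula
\begin{equation}\label{eq:wf}
  \forall\bar x\,\big(\mu X\bar x.\forall\bar u\,(\theta(\bar u,\bar x)\to X(\bar u))\big)(\bar x).
\end{equation}

Suppose $\Dc$ contains the least fixpoints of first-order formulas with parameters. Let $\Nf$ be the least set in $\Dc$ that contains an element $0$ and is closed under a function $s\in\Dc$. If $s$ is injective on $\Nf$ and omits $0$ there, then $\Nf$ satisfies induction for sets in $\Dc$. Functions on $\Nf$ can be defined by recursion, their graphs being least fixpoints. Hence $\Nf$, with its subsets in $\Dc$, is a model of $\ACA$. Recursion on lists is available in the same way.

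\begin{definition}
A Henkin model \emph{has pairing} if it has at least two elements and $\Dc$ contains an injective function $\pr{\cdot,\cdot}:A^2\to A$. A theory has pairing if all its Henkin models do.
\end{definition}

\section{Equi-Potency of Induction and Comprehension}\label{sec:conservation}

This section identifies the set existence principle that corresponds to Park induction.

\begin{definition}
The \emph{W-formulas} are generated from first-order formulas, and statements $\WF(\theta)$ with $\theta$ first-order, by conjunction, universal quantification over elements, and implications $\alpha\to\kappa$ with $\alpha$ first-order. A \emph{$\Sigma$-formula} has the form $\exists\bar Z\,\kappa$ with $\kappa$ a W-formula. A general structure satisfies $\SCA$ if every $\Sigma$-formula with parameters defines a relation in $\Dc$.
\end{definition}

\begin{theorem}[Conservation]\label{thm:conservation}
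\leavevmode
\begin{enumerate}
\item Every general structure that satisfies $\SCA$ is a Henkin model.
\item If a theory has a Henkin model with pairing, then it has a Henkin model that satisfies $\SCA$.
\end{enumerate}
Consequently, if $T$ has pairing and $\varphi$ is a sentence, then $T\vdash\varphi$ iff $\varphi$ holds in all general structures that satisfy $T$ and $\SCA$.
\end{theorem}

The consequence follows from Lemma~\ref{lem:henkin} by applying part (2) to $T\cup\{\lnot\varphi\}$.

\begin{example}
Let $T$ be Peano arithmetic with induction for a set variable. W-formulas are $\Pi^1_1$, so by the normal form theorem $T+\SCA$ is $\PCA$. This case is M\"ollerfeld's theorem.

Let $T$ be ZF with separation and replacement for relation variables. If a nonempty class has no minimal element for some relation, then closing one of its points under the predecessors of least rank in the class gives such a set. So W-formulas are first-order. Hence G\"odel--Bernays class theory with $\Pi^1_1$ comprehension is conservative over the $\mu$-calculus with the axioms $T$.
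\end{example}

\subsection{Stages}

Fix a general structure and an operation $\Phi$ on the $k$-ary relations in $\Dc$ with $X\subseteq\Phi(X)$ for all $X$. There are no ordinals with which to iterate $\Phi$, so the iteration is recorded by the order in which tuples appear.

\begin{definition}
A \emph{$\Phi$-segment} is a total preorder ${\preceq}\in\Dc$ on a set $D$ of $k$-tuples, its \emph{field}, such that the strict part $\prec$ is well-founded and
\[
 \Phi(D_x)=\{u\in D : u\preceq x\}\quad\text{for all }x\in D,\qquad\text{where }D_x=\{u\in D : u\prec x\}.
\]
It is \emph{closed} if $\Phi(D)=D$.
\end{definition}

A segment that is not closed can be extended by putting the elements of $\Phi(D)\setminus D$ on top, all equivalent to each other.

\begin{lemma}[Comparison]\label{lem:comparison}
Of two $\Phi$-segments, one is an initial part of the other. A closed segment is not a proper initial part of a segment.
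\end{lemma}

\begin{proof}
Let $\preceq$ and $\preceq'$ have fields $D$ and $D'$. Let $E$ consist of those $x\in D\cap D'$ for which $\{u:u\preceq x\}=\{u:u\preceq' x\}$ and the two orders agree on this set. Then $E\in\Dc$ is downward closed in both orders, and they agree on $E$. If $E\ne D$ and $E\ne D'$, pick $x$ minimal in $D\setminus E$ and $x'$ minimal in $D'\setminus E$. Then $D_x=E=D'_{x'}$. So both orders continue with the same class $\Phi(E)\setminus E$, which contains $x$. This gives $x\in E$, a contradiction.

If $D$ is a proper initial part of $D'$, then a minimal element of $D'\setminus D$ lies in $\Phi(D)\setminus D$, so $\preceq$ is not closed.
\end{proof}

\subsection{From Comprehension to Fixpoints}

Part (1) of Theorem~\ref{thm:conservation} follows from the next proposition. Its certificates are unique, which makes it possible to collect them without a choice principle.

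\begin{proposition}[Certificates]\label{prop:certificates}
For each formula $\varphi(\bar X,\bar x)$ there are a W-formula $\kappa_\varphi(\bar X,\bar C)$ and a first-order formula $\varphi'(\bar X,\bar C,\bar x)$ with the following property in every general structure satisfying $\SCA$. For all $\bar X$ exactly one $\bar C$ satisfies $\kappa_\varphi$, and for this \emph{certificate} $\bar C$ the formulas $\varphi$ and $\varphi'$ hold of the same $\bar x$.
\end{proposition}

\begin{proof}
By induction on the number of logical operators in $\varphi$.

\pcase{atomic formulas, connectives, quantifiers} Atomic formulas have the empty certificate. Otherwise concatenate the certificates of the immediate subformulas.

\pcase{$(\mu X\bar x.\psi)(\bar t)$} Free object variables of $\psi$ outside $\bar x$ can be made further arguments of $X$ without changing the meaning, so assume there are none. Fix the values of the other relation variables and let $\Phi(X)=X\cup\{\bar x:\psi\}$. This is in $\Dc$ by the induction hypothesis.

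A \emph{certified segment} is a $\Phi$-segment $\preceq$ with relations $\bar C$ such that the row $\bar C^x$ is the certificate of $\psi$ at $X=D_x$ for $x\in D$, and is empty for $x\notin D$. This is expressed by a W-formula, because $\psi'$ defines $\Phi(D_x)$ from $\bar C^x$.

By $\SCA$, the componentwise union $(\preceq,\bar C)$ of all certified segments is in $\Dc$. By Lemma~\ref{lem:comparison} and the uniqueness of certificates, each certified segment is an initial part of the union and has the same rows $\bar C^x$ on its field. Hence the union is a certified segment. In particular it is well-founded, since a set that meets its field has a minimal element inside one of these initial parts. It is closed, since otherwise it could be extended, using the certificate of $\psi$ at $D$. By Lemma~\ref{lem:comparison} it is the only closed certified segment.

Let $\kappa_\varphi(\bar X,\preceq,\bar C,\bar C')$ say that $(\preceq,\bar C)$ is a certified segment, that $\bar C'$ is the certificate of $\psi$ at $D$, and that $\Phi(D)=D$. It has exactly one solution, and $D$ is a pre-fixpoint of $\psi$. Let $Y\in\Dc$ be any pre-fixpoint. A minimal $x\in D\setminus Y$ would have $D_x\subseteq Y$, so $x\in\Phi(D_x)\subseteq Y$ by monotonicity. Hence $D\subseteq Y$, and $\varphi'$ can be taken to be $D(\bar t)$.
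\end{proof}

\subsection{Inflationary Induction}

For the converse the calculus has to iterate operators that are not monotone. Kreutzer \cite{Kreutzer} showed that under the standard semantics their stages can be defined by a least fixpoint with an inner greatest fixpoint. The following proof uses a variant of his construction and verifies it from Park induction alone.

\begin{proposition}[Inflationary induction]\label{prop:ifp}
Let $\psi(X,x)$ be any formula, possibly with further free variables, and let $\Phi(X)=X\cup\{x:\psi(X,x)\}$. There is a formula that defines a closed $\Phi$-segment in every Henkin model, for all values of the further variables.
\end{proposition}

\begin{proof}
Complements are taken in $A^k$, where $k$ is the arity of $X$. Let $\chi(X,x,y)$ say that $x\in\Phi(X)$ and $y\notin\Phi(X)$. Obtain $\chi^+(P,Q,x,y)$ by replacing positive occurrences of $X$ by $P$ and negative ones by $\lnot Q$. It is positive in $P$ and $Q$, and it is equivalent to $\chi(P,x,y)$ when $Q$ is the complement of $P$. Let $K$ be the least fixpoint of
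\[
 \Gamma(K)=\Big\{(x,y) : \Big(\nu Qz.\ \forall u\,\big(Q(u)\lor K(u,z)\big)\land\chi^+(K_z,Q,x,y)\Big)(y)\Big\}.
\]
The intended meaning of $K(x,y)$ is that $x$ appears strictly before $y$.

Put $E_x=\Phi(K_x)\setminus K_x$. Call $x$ \emph{correct} if $x\in E_x$ and every $v\in E_x$ satisfies $K_v=K_x$ and $K^v=A^k\setminus\Phi(K_x)$. Let $D$ be the least fixpoint of $D\mapsto\{x : x\text{ is correct and }K_x\subseteq D\}$.

\emph{$D$ is the field of a segment.}
The relation $K$ is well-founded on $D$: if $Y\cap D$ has no minimal element, then $D\setminus Y$ is a pre-fixpoint, so $Y\cap D$ is empty. In particular there are no cycles in $D$.

Let $x\in D$. Every $v\in E_x$ is correct and has $K_v=K_x\subseteq D$, so $\Phi(K_x)\subseteq D$. Moreover every $y$ satisfies exactly one of
\[
  y\in K_x,\qquad y\in E_x,\qquad K(x,y).
\]
In particular $K(x,y)$ holds for all $y\notin D$.

Suppose $x,y,z\in D$ satisfy $K(x,y)$ but not $K(x,z)$. Then $K(z,y)$. Indeed, if $z\in E_x$, then $K^z=K^x$. Otherwise $K(z,x)$. In that case $y\in K_z$ would give a cycle through $x,y,z$, and $y\in E_z$ would give $K_y=K_z$ and so $K(x,z)$. Thus $K$ is the strict part of a total preorder $\preceq$ on $D$. As $D_x=K_x$ and $\{u:u\preceq x\}=\Phi(K_x)$, this is a $\Phi$-segment.

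\emph{The segment is closed.} Two facts are needed.

(a) \emph{If $x\in\Phi(D)$ and $y\notin\Phi(D)$, then $K(x,y)$.}
Let $Q$ be the complement of $D$. Each $z\in Q$ has $D\subseteq K_z$. So $Q\cup K_z=A^k$, and $\chi^+(K_z,Q,x,y)$ follows from $\chi(D,x,y)$ by monotonicity. Thus $Q$ is a post-fixpoint containing $y$, and $(x,y)\in\Gamma(K)=K$.

(b) \emph{If $x\notin D$ and $y\in\Phi(D)$, then $K(x,y)$ fails.}
Let $K'$ be $K$ without all such pairs. Since $K$ is least, it suffices to show $\Gamma(K')\subseteq K'$. By monotonicity $\Gamma(K')\subseteq K$. Suppose $(x,y)\in\Gamma(K')$ with $x\notin D$ and $y\in\Phi(D)$, and let $Q\ni y$ be the greatest fixpoint witnessing this. If $Q$ meets $D$, let $z$ be minimal in $Q\cap D$, so that $K'_z=K_z=D_z$. Otherwise let $z=y$, so that $K'_z=D$. In both cases $K'_z$ is disjoint from $Q$. Because $z\in Q$, also $Q\cup K'_z=A^k$ and $\chi^+(K'_z,Q,x,y)$. Hence $\chi(K'_z,x,y)$ holds. In the first case this gives $x\in\Phi(D_z)\subseteq D$, and in the second $y\notin\Phi(D)$. Both are contradictions.

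By (a) and (b), every $v\in\Phi(D)\setminus D$ has $K_v=D$ and $K^v=A^k\setminus\Phi(D)$. Every such $v$ is therefore correct and belongs to $D$. So there is none.
\end{proof}

\subsection{From Fixpoints to Comprehension}

Fix a Henkin model with pairing and add the pairing function to the signature. The domain is infinite. Fix distinct elements $0,1,2,\dots$ to serve as tags. A binary relation $M$ \emph{lists} its rows $M^b$, so it represents a family of sets, and formulas can quantify over this family by quantifying over $b$.

\begin{lemma}[Chains]\label{lem:chains}
Let $\psi_l(M,p,x)$ and $\theta_l(M,p,Z)$, for $1\le l\le m$, be formulas, where $M$ is binary and $Z$ is unary. For each $n$ there are formulas, with tags as parameters, that define from any binary $M_0\in\Dc$ binary relations $M_1,\dots,M_n$ such that for all $l$, all $p\in A$ and all $i<j\le n$:
\begin{enumerate}
\item[(C1)] $M_{i+1}$ lists $\{x:\psi_l(M_i,p,x)\}$;
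\item[(C2)] if $M_j$ lists some $Z$ with $\theta_l(M_i,p,Z)$, then so does $M_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $n$. For $n=0$ there is nothing to do. Suppose the formulas for $n$ are given, and let $M'_1,\dots,M'_n$ be the relations they define from $M$. Define $U(M)$ to hold of $(\pr{j,b},a)$ iff $M'_j(b,a)$, for $1\le j\le n$, and of nothing else. It lists every set listed by one of the $M'_j$.

Fix $M_0$. A ternary relation $B$ consists of \emph{blocks} $B[r]=\{(b,a):B(r,b,a)\}$. Let $M(B)$ have the row $\{x:\psi_l(M_0,p,x)\}$ at $\pr{0,\pr{l,p}}$, the row $B[r]^b$ at $\pr{1,\pr{r,b}}$, and empty rows elsewhere. A \emph{request} is an element $r=\pr{l,p}$ with $1\le l\le m$. A \emph{witness} for it is a set $Z$ with $\theta_l(M_0,p,Z)$. The request is \emph{open at $B$} if $U(M(B))$ lists a witness for it and $B[r]$ does not. Put
\[
 \Phi(B)=B\cup\{(r,b,a) : r\text{ is open at }B\text{ and }(b,a)\in U(M(B))\}.
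\]
This operation is defined by a formula with parameter $M_0$. By Proposition~\ref{prop:ifp}, a formula defines the field $D$ of a closed $\Phi$-segment from $M_0$.

No request is open at $D$. Suppose $r$ is. If $D[r]$ is empty, then $\Phi(D)=D$ forces $U(M(D))$ to be empty too. Then the two relations list the same sets, so $r$ is not open. Otherwise let $x\in D$ be minimal with first coordinate $r$, and put $B=D_x$. Then $B[r]$ is empty and $r$ is open at $B$, so $\Phi(B)[r]=U(M(B))$ lists a witness. This block never changes again. For if $y\in D\setminus\Phi(B)$ were minimal with first coordinate $r$, then $D_y[r]=\Phi(B)[r]$, so $r$ would not be open at $D_y$, contrary to $y\in\Phi(D_y)\setminus D_y$. Hence $D[r]$ lists a witness, a contradiction.

Let $M_1=M(D)$, and let $M_2,\dots,M_{n+1}$ be defined from $M_1$ by the formulas for $n$. For $i\ge1$ both conditions hold by the induction hypothesis. For $i=0$, (C1) holds by the definition of $M(D)$. If $M_j$ with $j\ge2$ lists a witness for $r$, then so does $U(M(D))$. As $r$ is not open, $D[r]$ lists one, and hence $M_1$ does. This is (C2).
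\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conservation}(2)]
Introduce constants $M_0,M_1,\dots$ for binary relations. Consider the many-sorted axioms for a Henkin model of the given theory $T$ with a pairing function, together with (C1) and (C2) for all formulas $\psi,\theta$ and all $i<j$. Every finite subset is satisfiable by Lemma~\ref{lem:chains}. By compactness, all of them hold in some $(A,\Dc)$. Code tuples by iterated pairing, and let $\Sc\subseteq\Dc$ consist of the relations whose set of codes is listed by some $M_i$.

By (C1) for the formula $M(p,x)$, every set listed by $M_i$ is listed by $M_{i+1}$. So finitely many relations in $\Sc$ and elements of $A$ are always first-order definable from a single $M_i$ and a single element $p$. By (C1) again, every relation defined in $(A,\Dc)$ by a formula with parameters from $\Sc$ belongs to $\Sc$, and so does each $M_i$.

By induction, such formulas have the same truth values in $(A,\Sc)$ and $(A,\Dc)$: a least pre-fixpoint in $\Dc$ belongs to $\Sc$ and is therefore least in $\Sc$ as well. Thus $(A,\Sc)$ is a Henkin model of $T$.

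Consider a $\Sigma$-formula $\exists\bar Z\,\kappa$ with parameters from $\Sc$ and free variables $x$. By \eqref{eq:wf}, $\kappa$ is equivalent in $(A,\Sc)$ to a formula, and $\bar Z$ can be coded by one set $Z$. So for suitable $\theta$, $i$ and $p$, the $\Sigma$-formula says that some $Z\in\Sc$ satisfies $\theta(M_i,\pr{p,x},Z)$. By (C2), this holds iff some $Z$ listed by $M_{i+1}$ does. The latter is a formula with parameters from $\Sc$, so it defines a relation in $\Sc$.
\end{proof}

\section{Completeness}\label{sec:completeness}

A proof in second-order arithmetic may use that the domain of a structure consists of numbers. This section removes that assumption by forcing, and then shows that pairing is needed.

\subsection{Forcing}

Let $(A,\Dc)$ be a countable Henkin model and $(P,\le)$ a nonempty preorder in $\Dc$ with $P\subseteq A$. Its elements are \emph{conditions}, and $p,q,r$ range over them. A filter $G\subseteq P$ is \emph{generic} if it meets every dense subset of $P$ in $\Dc$. By countability every condition lies in a generic filter. For $X\in\Dc$ put
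\[
 X^G=\{\bar a : X(p,\bar a)\text{ for some }p\in G\},\qquad \Dc[G]=\{X^G:X\in\Dc\}.
\]
Then $\Dc\subseteq\Dc[G]$, since $(P\times R)^G=R$, and $G\in\Dc[G]$. Define formulas $p\Vdash\varphi$, in which each relation variable has one more argument, by
\begin{align*}
 p\Vdash\alpha &\;\equiv\; \alpha, &
 p\Vdash X(\bar t) &\;\equiv\; \forall q{\le}p\ \exists r\,\big(X(r,\bar t)\land\exists r'\,(r'\le q\land r'\le r)\big),\\
 p\Vdash\lnot\varphi &\;\equiv\; \forall q{\le}p\ \lnot(q\Vdash\varphi), &
 p\Vdash\varphi\land\psi &\;\equiv\; (p\Vdash\varphi)\land(p\Vdash\psi),\\
 p\Vdash\forall x\,\varphi &\;\equiv\; \forall x\,(p\Vdash\varphi), &
 p\Vdash(\mu X\bar x.\psi)(\bar t) &\;\equiv\; \big(\mu Xp\bar x.\,P(p)\land p\Vdash\psi\big)(p,\bar t).
\end{align*}
Polarities are preserved, so the last clause is well-formed.

\begin{lemma}[Forcing]\label{lem:forcing}
For every generic $G$:
\begin{enumerate}
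\item $\varphi(\bar X^G,\bar a)$ holds in $(A,\Dc[G])$ iff some $p\in G$ satisfies $p\Vdash\varphi(\bar X,\bar a)$ in $(A,\Dc)$. Hence $(A,\Dc[G])$ is a Henkin model.
\item Formulas with parameters from $\Dc$ have the same truth values in both models.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $\varphi$, the set of conditions forcing it is downward closed and contains every condition below which it is dense. For a fixpoint this follows from the statement for $\psi$ by unfolding once. As usual it follows that
\begin{equation}\label{eq:regular}
 p\Vdash\varphi\quad\text{iff}\quad\text{every generic filter containing $p$ contains a condition forcing $\varphi$.}
\end{equation}
Both parts are proved by induction on $\varphi$, for all generic filters at once. The first-order cases are those of the usual forcing theorem. Consider $\mu X\bar x.\psi$ with its parameters fixed, and let $Y\in\Dc$ be the least fixpoint in the last clause above. So $Y(p,\bar a)$ iff $p\Vdash\psi(Y,\bar a)$.

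(1) By the induction hypothesis, $Y^G$ is a fixpoint of $\psi$ in $(A,\Dc[G])$. Let $W^G$ be any pre-fixpoint. By the induction hypothesis and the first-order cases, some $p_0\in G$ forces that $W$ is a pre-fixpoint. Let $W'(p,\bar a)$ hold iff every common extension of $p$ and $p_0$ forces $W(\bar a)$. Then $W'^H=W^H$ for every generic $H\ni p_0$.

Suppose $p\Vdash\psi(W',\bar a)$ and $q\le p,p_0$. For every generic $H\ni q$, the formula $\psi(W^H,\bar a)$ holds in $(A,\Dc[H])$ and $W^H$ is a pre-fixpoint, so $\bar a\in W^H$. By \eqref{eq:regular}, $q\Vdash W(\bar a)$. This shows $W'(p,\bar a)$. So $W'$ is a pre-fixpoint of the operator defining $Y$, and $Y^G\subseteq W'^G=W^G$. Thus $Y^G$ is the least pre-fixpoint in $\Dc[G]$, as required.

(2) Let the parameters be from $\Dc$, and let $I$ be the least fixpoint of $\psi$ in $(A,\Dc)$. By the induction hypothesis it is a pre-fixpoint in $(A,\Dc[G])$, so $Y^G\subseteq I$. Let $I'=\{\bar a: Y(p,\bar a)\text{ for all }p\}\in\Dc$. If $\psi(I',\bar a)$ holds in $(A,\Dc)$, then it holds in every $(A,\Dc[H])$. Since $I'\subseteq Y^H$, monotonicity gives $\bar a\in Y^H$ for every generic $H$, and so $\bar a\in I'$ by \eqref{eq:regular}. Hence $I'$ is a pre-fixpoint and $I\subseteq I'\subseteq Y^G$.
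\end{proof}

\subsection{Completeness for Provable Validity}

For a sentence $\varphi$, let $\Val(\varphi)$ be the following sentence of second-order arithmetic: for every nonempty set of numbers and every interpretation of the symbols of $\varphi$ on it, $\varphi$ holds, with fixpoints read as intersections of all pre-fixpoints. By the L\"owenheim--Skolem theorem for least fixpoint logic, $\Val(\varphi)$ is true iff $\varphi$ is valid.

\begin{theorem}[Completeness]\label{thm:completeness}
Let $T$ have pairing and let $\varphi$ be a sentence. Then $T\vdash\varphi$ iff $\PCA\vdash\Val(\tau\to\varphi)$ for some finite conjunction $\tau$ of instances of $T$.
\end{theorem}

\begin{proof}
Suppose $\tau\to\varphi$ is derivable. Take a model of $\PCA$ and a structure coded in it, together with all relations on it that the model has. This satisfies $\SCA$, because $\Sigma$-formulas are $\Sigma^1_2$. By Theorem~\ref{thm:conservation}(1) it is a Henkin model, so it satisfies $\tau\to\varphi$. Hence $\PCA\vdash\Val(\tau\to\varphi)$.

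Conversely suppose $T\nvdash\varphi$, and let $\tau$ be any finite conjunction of instances. Take a countable Henkin model $(A,\Dc)$ of $T$ and $\lnot\varphi$. It has pairing. For elements $a\ne b$, the function $\mathsf{cons}(x,y)=\pr{a,\pr{x,y}}$ is injective and omits $\pr{b,b}$. Let $P$ be the set of \emph{lists}, the least set in $\Dc$ that contains $0=\pr{b,b}$ and is closed under all maps $\mathsf{cons}(x,\cdot)$. Let $\Nf$ be generated from $0$ by $s=\mathsf{cons}(0,\cdot)$. Length and entries of lists are defined by recursion, with entries numbered in the order in which they were added. Let $q\le p$ if $q$ extends $p$.

For each $n\in\Nf$ the lists of length greater than $n$ are dense, by induction on $n$. For each element of $A$ the lists containing it are dense. So the union of a generic filter $G$ is a surjection $g:\Nf\to A$ in $\Dc[G]$. By Lemma~\ref{lem:forcing}, $(A,\Dc[G])$ is a Henkin model with pairing, and it satisfies the following sentence in a signature extended by $0,s,g$:
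\[
 \tau\land\lnot\varphi\land\text{``$s$ is injective and omits $0$, and $g$ maps $\Nf$ onto the domain''.}
\]
By Theorem~\ref{thm:conservation}(2), this sentence has a Henkin model $(A',\Sc)$ satisfying $\SCA$. Its numbers $\Nf$, with their subsets in $\Sc$, form a model of $\ACA$. By the normal form theorem, every $\Sigma^1_2$ formula of this model is equivalent to a $\Sigma$-formula of $(A',\Sc)$. So it is a model of $\PCA$.

Sending each element of $A'$ to its least $g$-preimage is a bijection in $\Sc$ onto a set of numbers. It carries $(A',\Sc)$ to a coded structure with all its relations. Hence $\Val(\tau\to\varphi)$ fails in this model of $\PCA$.
\end{proof}

Any sentence $\varphi$ can be supplied with pairing by means of a ghost stack. Take fresh symbols $\Dat$, $d$, $\nil$ and $\push$, and call the elements outside $\Dat$ \emph{stacks}. The sentence $\Stk$ says:
\begin{enumerate}
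\item $\Dat$ contains $d$ and the constants of $\varphi$, and is closed under the functions of $\varphi$;
\item $\nil$ is a stack, and $\push$ maps the pairs of a datum and a stack injectively to stacks other than $\nil$;
\item every stack lies in $\mu Xs.\big(s=\nil\lor\exists a\,\exists t\,(\Dat(a)\land X(t)\land s=\push(a,t))\big)$.
\end{enumerate}
Let $\varphi^\Dat$ be $\varphi$ with quantifiers and fixpoints restricted to $\Dat$. It does not mention the stack operations.

\begin{corollary}[Ghost stack]\label{cor:stack}
For every sentence $\varphi$: $\;\Stk\vdash\varphi^\Dat$ iff $\PCA\vdash\Val(\varphi)$.
\end{corollary}

\begin{proof}
In a Henkin model of $\Stk$, the stacks of $d$'s serve as numbers, and length and concatenation are defined by recursion. Pair two stacks $s,t$ by concatenating them and padding with $d$'s to length $(|s|+|t|)^2+|s|$. This is injective, because the total length determines $|s|$ and $|t|$. The whole domain injects into the stacks by $a\mapsto\push(a,\nil)$ on data and $s\mapsto\push(d,\push(d,s))$ on stacks. So $\Stk$ has pairing.

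In $\PCA$, every countable structure is isomorphic to the data part of a countable model of $\Stk$, and $\varphi^\Dat$ says that $\varphi$ holds in the data part. So $\Val(\Stk\to\varphi^\Dat)$ and $\Val(\varphi)$ are provably equivalent. Apply Theorem~\ref{thm:completeness}.
\end{proof}

In the presence of the stack, a proof rule is therefore admissible as soon as $\PCA$ proves that each of its instances preserves validity. For example, one may name the moves of a player by Skolem functions and use these in induction formulas, since $\PCA$ can pick least witnesses in a countable structure.

\subsection{Necessity of the Stack}

One might hope that the stack is only a convenience, or that integer variables would do instead. Consider a signature with a predicate $\Num$, the symbols $0,1,+,\cdot,<$ of arithmetic, a constant $n$, a relation $\lhd$ and a binary function $c$. Call the elements outside $\Num$ \emph{vertices}. Let $\rho$ be the implication with the hypotheses
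\begin{enumerate}
\item $\Num$ is a discretely ordered semiring, generated from $0$ by adding $1$, and contains $n$;
\item $\lhd$ is a linear order on the vertices, which exist and have no greatest element;
\item $c(u,v)$ is a number below $n$ for all vertices $u\lhd v$;
\end{enumerate}
and the conclusion that some vertices $u\lhd v\lhd w$ satisfy $c(u,v)=c(v,w)=c(u,w)$. The finite Ramsey theorem, applied to a long increasing sequence of vertices, proves $\Val(\rho)$ in $\ACA$. So $\rho$ is derivable with a ghost stack. Let $\mathsf{TA}$ consist of all sentences of the $\mu$-calculus that are true in $(\mathbb N,0,1,+,\cdot,<)$, restricted to $\Num$.

\begin{theorem}[Incompleteness without stack]\label{thm:ramsey}
$\mathsf{TA}\nvdash\rho$.
\end{theorem}

\begin{proof}
Let $\Nc$ be a countable elementary extension of the two-sorted structure $(\mathbb N,\mathcal P(\mathbb N))$ with a nonstandard number $n$. Call its sets \emph{internal}. The numbers below $n$ form a countably infinite set of colors. The finite linearly ordered complete graphs with edges in these colors and no monochromatic triangle have the amalgamation property: give the new edges distinct unused colors. Let $(V,\lhd,c)$ be their Fra\"iss\'e limit. Let $A$ be the disjoint union of $V$ and the numbers of $\Nc$, where functions have the value $0$ at unintended arguments.

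The \emph{diagram} $\delta(\bar a)$ of a tuple is a number of $\Nc$. It codes which entries are numbers, the values of these, and the order, equalities and colors among the other entries. Call a diagram \emph{admissible} if it is consistent, its colors are below $n$, and it has no monochromatic triangle. This is definable in $\Nc$ from $n$. By the choice of $V$:
\begin{quote}
$(*)$ every admissible diagram of a longer tuple that restricts to $\delta(\bar a)$ is $\delta(\bar a\bar b)$ for some $\bar b$.
\end{quote}
For a tuple $\bar p$, an internal set $S$ and a given arity, put $S_{\bar p}=\{\bar a:\delta(\bar p\bar a)\in S\}$. Let $\Dc$ consist of all these relations. Lengthening $\bar p$ amounts to a definable recoding of $S$, so finitely many members of $\Dc$ can be written over a common $\bar p$.

\emph{Claim.} For each formula $\varphi(\bar X,\bar x)$ and each length of $\bar p$ there is a formula $\varphi^\circ$ of second-order arithmetic, with parameter $n$, such that for all $\bar p$, $\bar S$, $\bar a$,
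\[
 (A,\Dc)\models\varphi(\bar S_{\bar p},\bar a)\quad\text{iff}\quad\Nc\models\varphi^\circ(\bar S,\delta(\bar p\bar a)).
\]
The proof is by induction on $\varphi$.

\pcase{atomic formulas, connectives, quantifiers} The diagram of the values of terms is computed from that of their arguments. By $(*)$, a quantifier over $A$ becomes one over admissible extensions of a diagram.

\pcase{$(\mu X\bar x.\psi)(\bar t)$} Append the values of the free object variables to $\bar p$. By the induction hypothesis and $(*)$, $\psi$ acts on the relations $S_{\bar p}$ as a monotone operator on the internal sets of admissible extensions of $\delta(\bar p)$. This operator is definable in $\Nc$, uniformly in $\bar S$ and $\delta(\bar p)$. Since $\Nc$ has full comprehension, the operator has a uniformly definable least pre-fixpoint. Let $I\in\Dc$ be the corresponding relation.

It remains to show that $I$ is contained in every pre-fixpoint $S_{\bar p\bar q}\in\Dc$. By the induction hypothesis, whether $S_{\bar p\bar q}$ is a pre-fixpoint depends on $\bar q$ only through $\delta(\bar p\bar q)$. So all $S_{\bar p\bar q'}$ with $\delta(\bar p\bar q')=\delta(\bar p\bar q)$ are pre-fixpoints. Their intersection has the form $S'_{\bar p}$ by $(*)$, and is a pre-fixpoint by monotonicity. Hence $I\subseteq S'_{\bar p}\subseteq S_{\bar p\bar q}$. This proves the claim.

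\smallskip
By the claim and comprehension in $\Nc$, $(A,\Dc)$ is a Henkin model. Its relations on $\Num$ are exactly the internal ones, so it satisfies $\mathsf{TA}$ and hypothesis (1). It satisfies (2) and (3), but has no monochromatic triangle. By Lemma~\ref{lem:henkin}, $\mathsf{TA}\nvdash\rho$.
\end{proof}

\section{Differential Equations and Hybrid Games}\label{sec:hybrid}

This section turns to the reals, which can serve as their own stack.

\subsection{Proof Calculus}

The differential $\mu$-calculus $\dLmu$ \cite{AP22} has the signature of ordered fields and modalities $\pr{x'=F(x)\,\&\,\psi}\varphi$, where $F$ is a polynomial vector field and $\psi$ is first-order. They say that some solution of the differential equation stays in $\psi$ and ends in $\varphi$. The calculus has the axioms $\RCF$ of real closed fields and two axioms for differential equations. The first removes the domain constraint, using a fresh clock $t$:
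\begin{equation}
 \pr{x'=F\,\&\,\psi}\varphi\leftrightarrow\pr{t:=0}\pr{x'=F,t'=1}\big(\varphi\land[x'=-F,t'=-1](t\ge0\to\psi)\big).\tag{\&}
\end{equation}
For the second, let $b_1$ and $b_2$ be the maxima of $|F|$ and $|(DF)F|$ on the ball $|z|\le M$. Let $R_M$ be the greatest relation such that every $(x,y,t)\in R_M$ satisfies
\[
 t\ge0,\qquad |x|,|y|\le M,\qquad |y-x|\le tb_1,\qquad |y-x-tF(x)|\le\tfrac{t^2}{2}b_2,
\]
and has some $u$ with $(x,u,\frac t2),(u,y,\frac t2)\in R_M$. This is a greatest fixpoint, and the axiom is\footnote{The duration $t=0$ is admitted here, as it is in the semantics of $\dGL$.}
\begin{equation}
 \pr{x'=F}\varphi(x)\leftrightarrow\exists y\,\exists t\,\exists M{>}0\,\big(R_M(x,y,t)\land\varphi(y)\big).\tag{$\nabla$}
\end{equation}
By these axioms every $\dLmu$ formula is provably equivalent to one without differential equations, and a $\dGL$ formula $\varphi$ is derivable iff $\varphi^\sharp$ is \cite[Sections 6.5 and 6.6]{AP22}.

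Nothing in this calculus says that the line has no gaps. It is sound over the real algebraic numbers, with the modalities interpreted by the right-hand sides of the two axioms. Triples in $R_M$ there are joined by real solutions. Since $e^t$ is transcendental for algebraic $t\ne0$, even $x=1\to\pr{x'=x}\,x\ge2$ is underivable. So add the \emph{continuity} scheme:
\begin{quote}
$\Cont$: if $X$ is nonempty and bounded above, then it has a least upper bound.
\end{quote}

Consider a general structure satisfying $\RCF$ and $\Cont$ that contains the least fixpoints of first-order formulas. Let $\Nf$ be generated from $0$ by adding $1$. By $\Cont$ the field is Archimedean with respect to $\Nf$. Fix an enumeration $(q_m)_{m\in\Nf}$ of the rationals and a bijection $j:\Nf^2\to\Nf$, both defined by recursion. Digit $i$ of $s$ is $\lfloor 4^{i+1}s\rfloor\bmod4$. Write $(s)_n=y$ if, for all $m\in\Nf$, digit $j(n,m)$ of $s$ is $1$ exactly when $q_m<y$. There is at most one such $y$. Every sequence $(y_n)$ in $\Dc$ is coded in this way by
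\[
  s=\textstyle\sum\{4^{-j(n,m)-1} : q_m<y_n\},
\]
which exists by $\Cont$. Coding the sequence $x,y,y,\dots$ gives a pairing function. The scheme of \emph{dependent choice} says that an infinite run can be recorded in one real:
\begin{quote}
$\DC$: $\;\forall x\,\exists y\,X(x,y)\to\forall x\,\exists s\,\big((s)_0=x\land\forall n{\in}\Nf\ X((s)_n,(s)_{n+1})\big)$.
\end{quote}
Both schemes are true in $\mathbb R$. Let $\dLmu^+$ be the calculus of $\dLmu$ with their instances, and $\dGL^+$ that of $\dGL$ with the ${}^\flat$-translations of these instances.

\subsection{Exact Deductive Power}

Third-order arithmetic is formulated here with reals in place of sets of integers.

\begin{definition}
The theory $\TCA$ has sorts for reals and for relations on reals. Its axioms are $\RCF$, the statement $\Cont$ for all sets, comprehension for formulas $\exists\bar Z\,\alpha$ with $\alpha$ first-order, and the existence of a well-ordering of the reals.
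\end{definition}

A formula of $\dLmu$ is read in this theory according to its semantics. Least fixpoints are intersections of all pre-fixpoints, and the modalities quantify over differentiable solutions. A formula $\varphi$ of $\dGL$ is read as $\varphi^\sharp$, which spells out the definition of winning regions.

\begin{theorem}[Completeness for hybrid games]\label{thm:hybrid}
A formula of $\dGL$ is derivable in $\dGL^+$ iff it is provable in $\TCA$. The same holds for $\dLmu$ and $\dLmu^+$.
\end{theorem}

Two lemmas prepare the proof.

\begin{lemma}\label{lem:third}
The models of $\TCA$ are exactly the general structures that satisfy $\RCF$, $\Cont$ and $\SCA$ and contain a well-ordering of the domain. They satisfy $\DC$, $(\&)$ and $(\nabla)$.
\end{lemma}

\begin{proof}
$\SCA$ includes the comprehension scheme of $\TCA$. Conversely, a model of $\TCA$ contains the least fixpoints of first-order formulas, as their complements are of the form $\exists Z\,\alpha$. So $\Nf$, recursion and the coding of sequences are available. Choosing least successors in the well-ordering proves $\DC$. Hence $\WF(\theta)$ holds iff no real codes a descending sequence, which is first-order in the coding relations. So every W-formula is equivalent to a first-order formula with parameters, and $\SCA$ holds. The two axioms for differential equations are verified in Appendix~\ref{app:ode}.
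\end{proof}

\begin{lemma}[Generic well-ordering]\label{lem:wo}
Every countable Henkin model $(A,\Dc)$ of $\RCF$, $\Cont$ and $\DC$ has a generic extension that satisfies $\Cont$ and contains a well-ordering of $A$.
\end{lemma}

\begin{proof}
Let $P$ consist of the reals $p$ that code a sequence of pairs whose range is a reflexive well-ordering $\le_p$ of its field. Let $q\le p$ if $\le_p$ is an initial part of $\le_q$. This preorder is in $\Dc$ by \eqref{eq:wf}. Every descending sequence of conditions in $\Dc$ has a lower bound, because the union of its orders is a well-ordering and is the range of a sequence in $\Dc$. Let $G$ be generic. By Lemma~\ref{lem:forcing}, the extension has the same $\Nf$.

It has no new subsets of $\Nf$. Indeed, given $X\in\Dc$ and a condition, $\DC$ yields a descending sequence below that condition whose $n$-th term forces $X(n)$ or $\lnot X(n)$. So the conditions that decide all $X(n)$ are dense. If $p\in G$ is one of them, then $X^G\cap\Nf=\{n\in\Nf:p\Vdash X(n)\}\in\Dc$.

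A nonempty bounded set $Y\in\Dc[G]$ has the same upper bounds as $\{q_m : q_m<y\text{ for some }y\in Y\}$. This set is determined by a subset of $\Nf$, so it is in $\Dc$. Thus $\Cont$ holds in the extension.

Any real outside the field of a condition can be appended to it. So the union of the orders $\le_p$ with $p\in G$ is a linear order of $A$, and each of them is an initial part. A nonempty $Y\in\Dc[G]$ meets the field of some $p\in G$. The intersection is determined by a subset of $\Nf$, so it is in $\Dc$ and has a least element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hybrid}]
By the translations it suffices to treat $\dLmu$, and by closing universally it suffices to treat sentences.

By Lemma~\ref{lem:third} and Theorem~\ref{thm:conservation}(1), a model of $\TCA$ is a Henkin model of $\RCF$, $\Cont$ and $\DC$ in which $(\&)$ and $(\nabla)$ hold. By induction, every $\dLmu$ formula is equivalent in it to one without differential equations, and so defines a relation of the model. Hence all axioms and rules of $\dLmu^+$ are sound in it. This proves one direction.

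Conversely let $\TCA$ prove $\varphi$. Choose a sentence $\varphi_0$ without differential equations such that $\varphi\leftrightarrow\varphi_0$ is derivable. By the first direction, $\TCA$ proves $\varphi_0$. Suppose $\varphi_0$ is not derivable from $\RCF$, $\Cont$ and $\DC$. Then it fails in a countable Henkin model of these. By Lemmas~\ref{lem:wo} and~\ref{lem:forcing}, the theory
\[
  \RCF+\Cont+\lnot\varphi_0+\text{``$\lhd$ is a well-ordering of the domain''},
\]
with a new relation symbol $\lhd$, has a Henkin model with pairing. By Theorem~\ref{thm:conservation}(2) it has one satisfying $\SCA$. By Lemma~\ref{lem:third} this is a model of $\TCA$ in which $\varphi_0$ fails, a contradiction. So $\varphi_0$, and with it $\varphi$, is derivable in $\dLmu^+$.
\end{proof}

\section{Related Work}

Kozen's calculus is complete for the propositional $\mu$-calculus \cite{Walukiewicz}. No effective calculus is complete in the first-order case, where the classical substitutes are relative and arithmetical completeness \cite{Cook,HKT}. Relative completeness is known for hybrid systems \cite{Platzer12} and hybrid games \cite{Platzer15,AP22}. Later work \cite{AP25} adds completeness for robust properties of differential equations and arithmetical completeness for rational play. The characterizations above use no oracle and apply to all formulas. Henkin semantics for fixpoint logic is standard, see for instance \cite{GtC}.

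The sets of integers definable with nested fixpoints were determined by Lubarsky \cite{Lubarsky}, and the strength of the corresponding arithmetic by M\"ollerfeld \cite{Moellerfeld}, who already passes through non-monotone inductive definitions. His theorem has been applied to determinacy \cite{HM}, to Rabin's theorem \cite{KM}, and to typed and cyclic proof systems \cite{CD,CM}. Curzi and Das \cite{CD} construct fixpoints inside $\PCA$ by ordinal approximation, which is the arithmetical counterpart of Proposition~\ref{prop:certificates}. Pacheco and Yokoyama \cite{PY} obtain finite chains of $\beta_2$-submodels from multiple inductive definitions. This is the closest precedent for Lemma~\ref{lem:chains}. All these results concern the natural numbers. Lemma~\ref{lem:chains} copies whole families of sets instead of selecting witnesses, and so needs no enumeration or ordering of the domain.

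Stage comparison goes back to Moschovakis \cite{Moschovakis}. Sato \cite{Sato} derived it axiomatically for positive first-order operators, and showed that inductive definitions behave differently over set theory and higher-order arithmetic, where well-foundedness is first-order. The same phenomenon is the reason why $\Pi^2_1$, and not $\Pi^2_2$, appears in Theorem~\ref{thm:hybrid}. Proposition~\ref{prop:ifp} is an axiomatic form of Kreutzer's theorem \cite{Kreutzer}.

Generic enumerations of structures are familiar from \cite{Vaught,AKMS}, and generic well-orderings from Felgner's conservation theorem for global choice \cite{Felgner}. The colorings in Theorem~\ref{thm:ramsey} follow Monk's use of Ramsey's theorem against finite-variable reasoning \cite{Monk,HH}. Berardi and Tatsuta \cite{BT} found a different limitation of explicit induction, for a fixed set of inductive predicates.

\section{Conclusion}

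Over theories with pairing, Park induction was shown to be equivalent to a comprehension principle. As a result, first-order game logic and the first-order modal $\mu$-calculus with one ghost stack derive precisely the validities provable in $\PCA$, and they derive fewer without it. With continuity and dependent choice, differential game logic derives precisely what $\TCA$ proves about hybrid games. The arguments use compactness and give no bounds on the length of derivations. Such bounds, and a comparable description of the calculus without a stack, remain open.

\begin{thebibliography}{99}
\bibitem{AP22} N. Abou El Wafa and A. Platzer. First-order game logic and modal $\mu$-calculus. arXiv:2201.10012, 2022.
\bibitem{AP25} N. Abou El Wafa and A. Platzer. Differential equations as fixpoints and games. arXiv:2504.03495, 2025.
\bibitem{AKMS} C. Ash, J. Knight, M. Manasse, and T. Slaman. Generic copies of countable structures. \emph{Ann. Pure Appl. Logic} 42, 1989.
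\bibitem{BT} S. Berardi and M. Tatsuta. Explicit induction is not equivalent to cyclic proofs for classical logic with inductive definitions. \emph{Log. Methods Comput. Sci.} 15(3), 2019.
\bibitem{Cook} S. A. Cook. Soundness and completeness of an axiom system for program verification. \emph{SIAM J. Comput.} 7, 1978.
\bibitem{CD} G. Curzi and A. Das. On the computational expressivity of (circular) proofs with fixed points. \emph{Log. Methods Comput. Sci.} 21(4), 2025.
\bibitem{CM} G. Curzi and L. Melgaard. Cyclic proof theory of generalised inductive definitions. In \emph{CSL}, 2026.
\bibitem{Felgner} U. Felgner. Comparison of the axioms of local and universal choice. \emph{Fund. Math.} 71, 1971.
\bibitem{GtC} A. Gheerbrant and B. ten Cate. Complete axiomatizations of fragments of monadic second-order logic on finite trees. \emph{Log. Methods Comput. Sci.} 8(4), 2012.
\bibitem{HKT} D. Harel, D. Kozen, and J. Tiuryn. \emph{Dynamic Logic}. MIT Press, 2000.
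\bibitem{HM} C. Heinatsch and M. M\"ollerfeld. The determinacy strength of $\Pi^1_2$-comprehension. \emph{Ann. Pure Appl. Logic} 161, 2010.
\bibitem{HH} R. Hirsch and I. Hodkinson. \emph{Relation Algebras by Games}. North-Holland, 2002.
\bibitem{KM} L. A. Ko{\l}odziejczyk and H. Michalewski. How unprovable is Rabin's decidability theorem? In \emph{LICS}, 2016.
\bibitem{Kozen} D. Kozen. Results on the propositional $\mu$-calculus. \emph{Theor. Comput. Sci.} 27, 1983.
\bibitem{Kreutzer} S. Kreutzer. Expressive equivalence of least and inflationary fixed-point logic. \emph{Ann. Pure Appl. Logic} 130, 2004.
\bibitem{Lubarsky} R. S. Lubarsky. $\mu$-definable sets of integers. \emph{J. Symb. Log.} 58, 1993.
\bibitem{Moellerfeld} M. M\"ollerfeld. \emph{Generalized Inductive Definitions: The $\mu$-Calculus and $\Pi^1_2$-Comprehension}. PhD thesis, Universit\"at M\"unster, 2002.
\bibitem{Monk} J. D. Monk. Nonfinitizability of classes of representable cylindric algebras. \emph{J. Symb. Log.} 34, 1969.
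\bibitem{Moschovakis} Y. N. Moschovakis. \emph{Elementary Induction on Abstract Structures}. North-Holland, 1974.
\bibitem{PY} L. Pacheco and K. Yokoyama. Determinacy and reflection principles in second-order arithmetic. arXiv:2209.04082, 2022.
\bibitem{Parikh} R. Parikh. Propositional game logic. In \emph{FOCS}, 1983.
\bibitem{Park} D. Park. Fixpoint induction and proofs of program properties. \emph{Machine Intelligence} 5, 1969.
\bibitem{Platzer12} A. Platzer. The complete proof theory of hybrid systems. In \emph{LICS}, 2012.
\bibitem{Platzer15} A. Platzer. Differential game logic. \emph{ACM Trans. Comput. Log.} 17(1), 2015.
\bibitem{Sato} K. Sato. Full and hat inductive definitions are equivalent in NBG. \emph{Arch. Math. Logic} 54, 2015.
\bibitem{Simpson} S. G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.
\bibitem{Vaught} R. Vaught. Invariant sets in topology and logic. \emph{Fund. Math.} 82, 1974.
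\bibitem{Walukiewicz} I. Walukiewicz. Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus. \emph{Inf. Comput.} 157, 2000.
\end{thebibliography}

\appendix

\section{Auxiliary Results}

\subsection{Induction as a Rule}\label{app:rule}

The rule that infers $(\mu X\bar x.\psi)(\bar x)\to\rho$ from $\psi[X\mapsto\rho]\to\rho$ follows from (ind). For the converse, prove by induction on $\psi$, for all substitution instances of $\psi$, the replacement property
\[
 \forall\bar x\,(\rho\leftrightarrow\rho')\to(\psi[X\mapsto\rho]\leftrightarrow\psi[X\mapsto\rho']).
\]
Replacement for $\psi$ yields (ind) for $\mu X\bar x.\psi$. Let $\chi$ be the antecedent of (ind), in which $\bar x$ is not free, and let $\rho'$ be $\chi\to\rho$. Under the assumption $\chi$ the formulas $\rho$ and $\rho'$ are equivalent, so $\psi[X\mapsto\rho']\to\rho'$ is derivable. The rule gives $(\mu X\bar x.\psi)(\bar x)\to\rho'$, hence (ind). In turn, ($\mu$), (ind) and replacement for $\psi$ give replacement for $\mu X\bar x.\psi$. The other cases are first-order reasoning.

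\subsection{Henkin Completeness}\label{app:henkin}

\begin{proof}[Proof of Lemma~\ref{lem:henkin}]
The axioms and the instances of $T$ hold in a Henkin model of $T$, because every substituted formula defines a relation in $\Dc$.

Suppose $T\nvdash\varphi$. Henkin's construction for first-order logic yields a countable structure $A$ and a truth assignment to all sentences with parameters from $A$. The assignment respects connectives, quantifiers and equality, and it makes the axioms, the instances of $T$ and $\lnot\varphi$ true. Let $\Dc$ consist of the relations that formulas with parameters define under this assignment.

By induction on $\chi(\bar X)$, whenever $\bar\rho$ define $\bar R\in\Dc$, the value assigned to $\chi[\bar X\mapsto\bar\rho]$ is the value of $\chi(\bar R)$ in $(A,\Dc)$. In the case of a fixpoint, use the induction hypothesis for its body. Then ($\mu$) says that the assigned relation is a pre-fixpoint, and (ind) says that it is contained in every pre-fixpoint in $\Dc$. So $(A,\Dc)$ is a countable Henkin model of $T$ and $\lnot\varphi$.
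\end{proof}

\subsection{Differential Equations in Third-Order Arithmetic}\label{app:ode}

The axioms $(\&)$ and $(\nabla)$ are proved sound in \cite{Platzer12,AP22}. This section checks that the reasoning is available in a model of $\TCA$. By the first part of Lemma~\ref{lem:third} and Theorem~\ref{thm:conservation}(1), this is a Henkin model, so $R_M$ exists.

The boundedness of continuous functions on closed intervals and the mean value inequality follow from $\Cont$ by their usual proofs, which take suprema only of first-order definable sets. Let $L>0$ be a Lipschitz constant of $F$ on a ball containing two solutions. If they agree at time $r$, then the supremum $\varepsilon$ of their distance up to time $r+\frac1{2L}$ satisfies $\varepsilon\le\varepsilon/2$. By induction, solutions are unique. So the backward solutions in $(\&)$ retrace the forward solution, and $(\&)$ holds.

Since solutions are bounded, $(\nabla)$ follows once $R_M$ is shown to consist of the triples $(x,y,t)$ for which a solution leads from $x$ to $y$ in time $t$ within the ball $|z|\le M$. These triples form a set by comprehension. It is a post-fixpoint: the two estimates follow from the mean value inequality, and $u$ is the state at time $t/2$. So it is contained in $R_M$.

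Conversely let $(x,y,t)\in R_M$. If $t=0$, then $x=y$. Otherwise put $\gamma(0)=x$ and $\gamma(t)=y$, and define $\gamma$ on the points $kt2^{-m}$ by recursion on $m$. Choose each midpoint least in the well-ordering such that consecutive points of the same level form triples in $R_M$. By the first estimate, $\gamma$ is $b_1$-Lipschitz. So it extends continuously to $[0,t]$, with values in the ball. Let $L$ be a Lipschitz constant of $F$ on the ball, let $r<s$ be points of level $m$, and put $h=t2^{-m}$. Summing the second estimate from $r$ to $s$ gives
\[
 |\gamma(s)-\gamma(r)-(s-r)F(\gamma(r))|\le Lb_1(s-r)^2+\tfrac12(s-r)hb_2.
\]
Letting $m$ grow removes the last term. By continuity the resulting bound holds for all $r<s$ in $[0,t]$. Hence $\gamma$ is differentiable with $\gamma'=F(\gamma)$.

\end{document}
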